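\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorems}{Main Theorems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZR}{\mathrm{ZR}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Zt}{\mathrm{Z}_2}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathrm{CA}_0}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Refl}{\mathrm{Ref}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\HJ}{\mathcal{O}}
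\newcommand{\Str}{\mathfrak{A}}

\title{Solidity without strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Visser and Enayat, Peano arithmetic, second-order arithmetic and $\ZF$ set theory are solid, and so distinct extensions of any one of them are never bi-interpretable. The failure of this property in many natural fragments has suggested that it draws on the full strength of these theories. We prove that it does not. For every $n\geq3$ there is a computably axiomatized solid theory between $\IS n$ and $\PA$ that is equiconsistent with $\IS n$. It has a model interpreting no model of $\PA$, and $\PA$ proves its uniform reflection principle. Similarly, $\Zt$ proves the consistency of solid subtheories containing $\Pi^1_n$ comprehension and full bar induction and, by an extension of a theorem of Glazer, $\ZF$ proves the consistency of solid subtheories containing Zermelo set theory and any finitely many instances of replacement.
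\end{abstract}

\maketitle

\section{Introduction}

The standard foundational theories have many models, but a sufficiently close interpretative relation between two of those models forces them to coincide. Suppose that a model $M$ interprets a model $N$, which in turn interprets a copy of $M$, and suppose that $M$ can define its isomorphism with that copy. A theory is \emph{solid} if for its models this happens only when $M$ and $N$ are definably isomorphic. Every solid theory is \emph{tight}, meaning that bi-interpretable extensions of it in the same language have the same theorems.

\begin{theorem}[Visser \cite{Visser}, Enayat \cite{Enayat}]\label{Theorem.Known}
Peano arithmetic $\PA$, second-order arithmetic $\Zt$ and Zermelo-Fraenkel set theory $\ZF$ are solid.
\end{theorem}

How much of the strength of these theories does solidity need? Enayat asked whether they have any proper solid subtheories \cite[question~3.2]{Enayat}. Freire and Hamkins \cite{FH} showed that tightness is lost when either replacement or power set is removed from $\ZFC$, and they presented this as support for the conjecture that the phenomenon depends on the strength of $\ZF$. Much further evidence has accumulated. Tightness fails for $\Pi^1_n$ comprehension \cite{FW}, for the $\Pi_n$ consequences of $\PA$ and of $\ZF$ \cite{EL,EL2}, and for Kripke-Platek set theory with full $\in$-induction \cite{GM}.

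There are also results in the other direction. Gruza, Ko\l odziejczyk and \L e\l yk \cite{GKL}, in the work closest to ours, answered Enayat's question by constructing solid theories strictly between $\IS n$ and $\PA$, which can even be chosen not to interpret $\PA$. Their examples assert that either $\PA$ holds or the universe is a certain pointwise definable model, and the second alternative is arranged to have greater interpretability strength than $\PA$. They point out that a subtler form of minimality for $\PA$ is left open. They also give proper solid subtheories of $\ZF$ and of $\Zt$, in the latter case containing $\ACA$. In set theory with choice, Glazer has sketched a proof, reported in \cite[\S4]{EL2}, that Zermelo set theory becomes solid upon adding the axiom of choice and the assertion that every set lies in some $V_\alpha$.

We shall prove that each of the three theories in theorem~\ref{Theorem.Known} has arbitrarily strong solid subtheories whose consistency it proves. The principal case is arithmetic, which may equally be viewed as the theory of the hereditarily finite sets \cite{KW}. Here solidity can be obtained with no increase at all in consistency strength.

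\begin{maintheorems}\
\begin{enumerate}
\item For every $n\geq 3$ there is a solid theory $T_n$ between $\IS n$ and $\PA$ that is equiconsistent with $\IS n$, provably in $\IS4$. In particular, $\IS{n+1}$ proves $\Con(T_n)$.
\item Some model of $T_n$ interprets no model of $\IS{n+1}$, and hence no model of $\PA$, even with parameters.
\item $\PA$ proves the uniform reflection principle for $T_n$. Consequently no consistent extension of $T_n$ by sentences of bounded complexity contains $\PA$.
\item For every $n\geq1$ there is a solid subtheory of $\Zt$, containing $\Pi^1_n$ comprehension and the full induction and bar induction schemes, whose consistency is provable in $\Zt$.
\item For every finite $F\subseteq\ZF$ there is a solid subtheory of $\ZF$, containing $F$ and Zermelo set theory, whose consistency is provable in $\ZF$.
\end{enumerate}
All of these theories are computably axiomatized.
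\end{maintheorems}

The first three statements are established in theorems \ref{Theorem.PA-solid} and \ref{Theorem.PA-weak} and corollary~\ref{Corollary.PA}, and the last two in theorems \ref{Theorem.Z2} and \ref{Theorem.ZF}. Statement (5) is a modest addition to Glazer's theorem, which we include to complete the picture.

Let us describe the idea for arithmetic. Two models related as in the definition of solidity always share a definable cut, and Visser's theorem holds because induction makes this cut the whole of both models. Without induction, one can try to code each model in its shortest definable cut, but a shortest definable cut satisfies $\PA$. We shall therefore use models having no shortest definable cut. They have instead a descending sequence of definable cuts
$$M=M_0\supsetneq M_1\supsetneq M_2\supsetneq\cdots,$$
which eventually enters every definable cut, and from any term of which $M$ can be reconstructed. The difficulty is to ensure that the sequences of two related models meet, when they might only interleave. We do this by making $M_{k+1}$ a threshold of definable cardinality. Every longer initial segment maps onto the universe by a fairly simple definition, while $M_{k+1}$ itself does so only by far more complicated ones. An interpretation changes the complexity of definitions by a bounded amount, and so it must respect the threshold once the gap is wide enough.

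\section{Background on retractions}\label{Section.Background}

Definitions and interpretations may use parameters unless we say otherwise, and equality may be interpreted by a definable equivalence relation. All our structures code pairs, so we need not consider interpretations by tuples.

\begin{definition}
A \emph{retraction} consists of a model $M$, a model $N$ interpreted in $M$, a model $\Mbar$ interpreted in $N$, and an $M$-definable isomorphism $i:M\to\Mbar$. A theory $T$ is \emph{solid} if for every retraction with $M,N\models T$, there is an $M$-definable isomorphism of $M$ with $N$.
\end{definition}

This is Enayat's definition. It implies the version in \cite{FH}, where the final isomorphism need not be definable. In a retraction, everything definable in $N$ is definable in $M$, and every relation definable in $M$ is carried by $i$ to a relation on $\Mbar$ definable in $N$.

A \emph{cut} in a model of arithmetic is a nonempty initial segment closed under successor. We regard it as a structure by treating the arithmetic operations as relations. The \emph{depth} of a formula is the nesting depth of its quantifiers, bounded or not, in this relational language. Translation through a fixed interpretation increases depth by at most a fixed constant.

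\begin{lemma}[Pudl\'ak \cite{Pudlak}]\label{Lemma.Pudlak}
If $N$ is a model of $\IS1$ or of $\ACA_0$, and $A\models\IS1$ is interpreted in $N$, then $N$ defines an isomorphism between a cut of its own numbers and a cut of $A$.
\end{lemma}

\begin{proof}
Relate $x$ to $a$ when $N$ codes a sequence of $x+1$ representatives that begins with the zero of $A$, proceeds by the successor of $A$, and ends with $a$. Consider those $x$ for which this relation, restricted to $[0,x]$, is an isomorphism onto an initial segment of $A$. They form a cut, because sequences can be extended by one term and the operations obey their recursion equations in both models.
\end{proof}

\begin{lemma}\label{Lemma.Common-cut}
In a retraction of models of $\IS1$, there is an $M$-definable isomorphism between a definable cut of $M$ and a definable cut of $N$. Identify these two cuts and call the result $J$. There is $c\in\omega$ such that whenever a binary relation $R$ is defined in either model by a formula of depth $r$, the relation $R\cap J^2$ is defined in the other by a formula of depth at most $r+c$.
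\end{lemma}

\begin{proof}
Let $h$ be given by lemma~\ref{Lemma.Pudlak} for $A=\Mbar$. The isomorphism is $i^{-1}\circ h$. A definition in $N$ is transferred to $M$ by translating it through the interpretation of $N$ and applying $i^{-1}\circ h$. A definition $\varphi(x,y,p)$ in $M$ is transferred to $N$ as $\Mbar\models\varphi(h(x),h(y),i(p))$.
\end{proof}

For the stronger theories we shall need the appeal to Tarski's theorem that appears in the usual proofs of solidity \cite{Enayat,FH}.

\begin{lemma}\label{Lemma.Tarski}
Consider a retraction of models of set theory or of second-order arithmetic, with full induction on the natural numbers. Then $\Mbar$ is not $N$-definably isomorphic to a structure having a satisfaction relation in $N$, and $N$ is not $M$-definably isomorphic to a structure having a satisfaction relation in $M$.
\end{lemma}

\begin{proof}
By recursion, $M$ defines a map from its numbers to those of $N$ that is correct on standard numbers, and hence on codes of standard formulas. In either of the excluded situations, $M$ could therefore express $\Mbar\models\varphi(i(a))$ uniformly in $a$ and the code of $\varphi$. It would thereby define its own satisfaction relation.
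\end{proof}

\section{Coding a model of arithmetic in a recognizable cut}\label{Section.Coding}

We use the following facts about $\IS m$ for $m\geq1$, all found in \cite[chapters I and II]{HP}. The theory is axiomatized by a single $\Pi_{m+2}$ sentence. It proves the least number principle and bounded comprehension for $\Sigma_m$ and $\Pi_m$ formulas, and that these classes are closed under bounded quantification. It proves strong $\Sigma_m$ collection, so that partial $\Sigma_m$ functions are bounded on bounded sets. It proves that the total $\Delta_m$ functions are closed under primitive recursion, and it proves the finite Ramsey theorem with a primitive recursive bound. Finally, $\IS{m+1}$ proves that $\IS m$ is consistent with the set of all true $\Pi_{m+2}$ sentences.

Let $\Phi_m(\langle e,u\rangle,p)$ be the first coordinate of the least pair $\langle v,w\rangle$, if any, such that the $e$th $\Pi_m$ formula holds of $(u,p,v,w)$. In $\IS m$ this is a partial function with a $\Sigma_{m+1}$ graph. For every $\Sigma_{m+1}$ formula $\psi$ there is a standard $e$ for which $\IS m$ proves
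\begin{equation}\tag{$*$}
\exists v\,\psi(u,p,v)\ \to\ \psi\bigl(u,p,\Phi_m(\langle e,u\rangle,p)\bigr).
\end{equation}
Let $\nu_m(y)$ be the formula
$$\neg\exists p\ \forall v\ \exists x\leq y\ \ \Phi_m(x,p)=v,$$
which says that no function $\Phi_m(\cdot,p)$ maps $[0,y]$ onto the universe. For $b\geq3$, let $\Con_b(\tau)$ be the $\Pi_{b-2}$ sentence asserting that $\tau$ is consistent with the set of all true $\Pi_{b-3}$ sentences. Since true bounded sentences are provable, $\Con_3$ amounts to ordinary consistency.

The next theorem provides one step of the descending sequence of cuts. The essential point is that the formula in statement (3) does not depend on the number $d$ in statement (4).

\begin{theorem}\label{Theorem.Coding}
Suppose that $3\leq b\leq m$ and $d$ are natural numbers and that $\sigma$ is a $\Pi_m$ sentence. There is a parameter-free interpretation $E$ such that for every model
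$$N\models\IS b+\Con_b(\IS m+\sigma),$$
the interpreted model $M=E(N)$ has the following properties.
\begin{enumerate}
\item $M\models\IS m+\neg\IS{m+1}+\sigma$. Without parameters, $N$ defines an embedding $\eta$ of itself onto a cut of $M$, preserving $\Pi_{b-3}$ formulas. We identify $N$ with this cut.
\item If $R\subseteq M$ is $\Sigma_l$-definable in $M$, then $R\cap N$ is $\Sigma_{\max(b,l-1)}$-definable in $N$.
\item The cut $N$ is proper and is defined in $M$ by $\nu_m$.
\item No partial function $f$ defined in $M$ by a formula of depth at most $d$ has $f[N]=M$.
\item The map $\iota$, taking each point of $N$ in the domain of $E$ to the element of $M$ that it represents, is definable in $M$ from a parameter.
\end{enumerate}
The formulas defining $\eta$ and $\iota$ do not depend on $N$.
\end{theorem}

The construction begins with a definable hull in the manner of Paris and Kirby \cite{PK}, taken inside a model given by the arithmetized completeness theorem. This is how bi-interpretations with a cut are obtained in \cite{EL,GKL}. The hull itself violates statement (4), and so we enlarge it by an iterated ultrapower in the style of Gaifman \cite{Gaifman}. The result is a definable counterpart of the models of Paris and Mills \cite{PM}, in which the cardinality of initial segments jumps at a prescribed cut.

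Fix the data of the theorem and write $\Phi$ for $\Phi_m$. By increasing $d$, we may assume that the definition of $\Phi$ has depth at most $d$. Finite sets will always be finite in the sense of the model at hand, and so may have nonstandard size.

Working in $N$, consider the theory with a new constant $s$ whose axioms are $\IS m+\sigma$, the true $\Pi_{b-3}$ sentences, and $s>\bar a$ for every numeral $\bar a$. This theory is consistent. Adjoin Henkin axioms and go through the sentences in order, adding each one that can be added consistently. The test is $\Pi_{b-2}$, and so we obtain a complete Henkin theory that is $\Delta_{b-1}$. Let $H$ be its term model. Every standard formula defines in $H$ a relation that is $\Delta_{b-1}$ in $N$, and the numerals form a proper cut of $H$, which we identify with $N$. Let
$$K=\{\,\Phi^H(x,s)\mid x\in N\,\}.$$
By $(*)$, this set contains $N\cup\{s\}$ and has a witness for every $\Sigma_{m+1}$ assertion true in $H$ of elements of $K$. By the Tarski-Vaught test, $K$ is a $\Sigma_{m+1}$-elementary substructure of $H$, and so $K\models\IS m+\sigma$. As subsets of $H$, both $N$ and $K$ are $\Sigma_{b-1}$-definable in $N$.

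Call a finite set of $K$ \emph{large} if its size is not in $N$, and write $[X]^r$ for the set of $r$-element subsets of $X$, as computed in $K$.

\begin{lemma}\label{Lemma.Ramsey}
If $X$ is large, $r\in N$, and $t\in K$ is a function defined on $[X]^r$, then there is a large $Y\subseteq X$ such that
\begin{enumerate}
\item[(a)] on $[Y]^r$, either $t$ is constant with value in $N$, or all its values are at least $|Y|$;
\item[(b)] if $u\in[Y]^r$ and $t(u)\in Y$, then $t(u)\in u$.
\end{enumerate}
Both properties pass to large subsets of $Y$.
\end{lemma}

\begin{proof}
The cut $N$ is closed under the primitive recursive functions. So for every $c\in N$, the finite Ramsey theorem in $K$ gives $Y\subseteq X$ of size $c$ with $\min(t,c)$ constant on $[Y]^r$. By overspill this holds for some $c\notin N$. If the constant value $v$ is in $N$, we have the first case of (a). Otherwise we shrink $Y$ to size $v$ and have the second.

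For (b), color each $w=\{w_0<\dots<w_r\}\in[Y]^{r+1}$ by the set of positions $h$ for which $t(w\setminus\{w_h\})=w_h$. The colors are bounded in $N$, and so by what we have just proved we may shrink $Y$ to a large homogeneous set. If its color contained a position $h$, then two sets differing only in that position would give $t$ two values at one argument. So the color is empty, and this is (b).
\end{proof}

Let $X_0=[0,s)$. A \emph{term} of arity $r\in N$ is a function $t\in K$ with domain $[X_0]^r$. We define large sets $X_i$ for $i\in N$ by recursion. If $i$ codes an arity $r$ and a name in $H$ for a term $t$ of that arity, let $X_{i+1}$ be the large subset of $X_i$ with least name that satisfies (a) and (b) for $t$. Otherwise let $X_{i+1}=X_i$. The conditions involved are Boolean combinations of $\Sigma_{b-1}$ conditions. So $\IS b$ suffices for the recursion, and it produces a decreasing sequence that is $\Delta_b$ in $N$.

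Let $\Lambda$ be the ordinal $\omega^{d+1}$ of $N$, that is, the set of Cantor normal forms $\omega^da_d+\dots+\omega a_1+a_0$ with coefficients in $N$. The elements of $M$ will be represented by expressions $t[F]$, where $F$ is a finite subset of $\Lambda$ and $t$ is a term of arity $|F|$. For finite $G\supseteq F$ and $u\in[X_0]^{|G|}$, let $u_F$ be the subset of $u$ occupying the positions that $F$ occupies in $G$. Say that $\varphi(t_1[F_1],\dots,t_l[F_l])$ holds \emph{almost everywhere} if, for a finite $G$ containing all the $F_h$, there is $i\in N$ such that
$$K\models\forall u\in[X_i]^{|G|}\ \ \varphi\bigl(t_1(u_{F_1}),\dots,t_l(u_{F_l})\bigr).$$
If $\varphi$ is $\Sigma_m$ or $\Pi_m$, then its truth value, as a function of $u$, is a term. By (a), exactly one of $\varphi$ and $\neg\varphi$ holds almost everywhere. Whichever one holds continues to do so when $G$ is enlarged, and so the choice of $G$ is immaterial.

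Define $M=E(N)$ by interpreting each atomic relation, including equality, as its truth almost everywhere. This uses no parameters from $N$. We regard $K$ as a substructure of $M$ by means of the terms of arity zero.

\begin{lemma}\label{Lemma.Los}
A $\Sigma_m$ or $\Pi_m$ formula holds in $M$ just in case it holds almost everywhere, and the relation it defines is $\Delta_b$ in $N$. Furthermore, $K$ is $\Sigma_{m+1}$-elementary in $M$, the model $M$ satisfies $\IS m+\sigma$, and $N$ is a cut of $M$.
\end{lemma}

\begin{proof}
The first claim is proved by induction on formulas. Negation is handled by the dichotomy above, and conjunction by the fact that the $X_i$ decrease. For an existential quantifier, strong $\Sigma_m$ collection and bounded comprehension in $K$ provide a term choosing a witness at every $u$ that has one.

For each $i$, the displayed assertion is $\Sigma_m$ or $\Pi_m$, and so it may be evaluated in $H$ instead of $K$. Truth almost everywhere is therefore $\Sigma_b$ in $N$. Since the same applies to the negation, it is $\Delta_b$.

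If a $\Sigma_{m+1}$ assertion about elements of $K$ has a witness $t[F]$ in $M$, then some $t(u)$ is a witness in $K$. Conversely, a witness in $K$ remains one in $M$. This gives elementarity, and hence $\sigma$ and the basic axioms of arithmetic. If a $\Sigma_m$ formula with parameters has a solution in $M$, then the term choosing the least solution at each $u$ represents the least solution in $M$. So $M\models\IS m$. Finally, by (a), every element of $M$ either belongs to $N$ or is at least $|X_i|$ for some $i$, and in that case it lies above $N$.
\end{proof}

For $\alpha\in\Lambda$, let $c_\alpha$ be $t[\{\alpha\}]$ for the term $t(\{x\})=x$. For finite $F$, let $c_F$ be $t[F]$ for the term $t(u)=u$. By lemma~\ref{Lemma.Los}, the map $\alpha\mapsto c_\alpha$ is strictly increasing, and $c_F$ is a set of size $|F|$ in $M$, contained in every $X_i$. Its $h$th element, for $h<|F|$, is $c_\alpha$ for the $h$th element $\alpha$ of $F$. Since $N$ is a cut, these are all of its elements. Moreover,
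$$M\models\ t[F]=t(c_F).$$

\begin{lemma}\label{Lemma.Onto}
For every $y\in M\setminus N$ there is $p\in M$ such that $\Phi(\cdot,p)$ maps $[0,y]$ onto $M$.
\end{lemma}

\begin{proof}
By overspill there is $z\notin N$ such that $\langle e,\langle x,w\rangle\rangle\leq y$ for all $e,x,w\leq2^z$. Choose $i$ with $|X_i|\leq z$ and let $p=\langle s,X_i\rangle$. Any element of $M$ has the form $t(c_F)$, where $t=\Phi(x,s)$ for some $x\in N$, and the subset $c_F$ of $X_i$ is specified by a number $w<2^{|X_i|}$ recording its positions. The passage from $\langle x,w\rangle$ and $p$ to $t(c_F)$ is a fixed partial $\Sigma_{m+1}$ function. So by $(*)$ we have $t(c_F)=\Phi(\langle e,\langle x,w\rangle\rangle,p)$ for a standard $e$.
\end{proof}

Next we show that $N$ itself is too small, by a version of Ehrenfeucht's game on ordinals \cite{Ehrenfeucht} in which each move is a finite set.

\begin{lemma}\label{Lemma.Hiding}
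No partial function $f$ defined in $M$ by a formula of depth at most $d$ has $f[N]=M$.
\end{lemma}

\begin{proof}
For ordinals $\gamma,\gamma'\leq\omega^{d+1}$ of $N$ and $r\leq d$, write $\gamma\equiv_r\gamma'$ if either $\gamma=\gamma'$, or both are at least $\omega^r$ and they have the same remainder on division by $\omega^r$. We claim that if $\gamma\equiv_{r+1}\gamma'$ and $\gamma=\gamma_0+\dots+\gamma_l$ is a finite sum in $N$, then $\gamma'=\gamma'_0+\dots+\gamma'_l$ with $\gamma_g\equiv_r\gamma'_g$ for every $g$.

We may assume that $\gamma=\omega^{r+1}\delta+\rho$ and $\gamma'=\omega^{r+1}\delta'+\rho$, where $\delta,\delta'>0$ and $\rho<\omega^{r+1}$. Let $h$ be least with $\gamma_0+\dots+\gamma_h\geq\omega^{r+1}\delta$. Then $\gamma_h=\omega^{r+1}\epsilon+\rho_0$, where $\epsilon>0$ and $\rho_0+\gamma_{h+1}+\dots+\gamma_l=\rho$. For $g<h$, take $\gamma'_g\equiv_r\gamma_g$ below $\omega^r\cdot2$. Let $\gamma'_h=\omega^{r+1}\delta'+\rho_0$, and let $\gamma'_g=\gamma_g$ for $g>h$. The terms before $\gamma'_h$ have sum below $\omega^{r+1}$ and are absorbed by it, so the total is $\gamma'$. This is a primitive recursive manipulation of normal forms, and so the claim holds in $N$.

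The \emph{gaps} of a finite set $F=\{\alpha_1<\dots<\alpha_l\}$ are the order types of the intervals $[0,\alpha_1),[\alpha_1,\alpha_2),\dots,[\alpha_l,\omega^{d+1})$. Write $F\sim_rF'$ if the two sets have the same size and corresponding gaps are $\equiv_r$-equivalent. Suppose that $F\sim_{r+1}F'$ and that $G\supseteq F$ is finite. By applying the claim to each gap, and noting that $\equiv_r$ preserves being nonzero, we find $G'\sim_rG$ in which $F'$ occupies the positions that $F$ occupies in $G$.

It follows by induction on formulas that if $\varphi$ has depth at most $r$ and $F\sim_rF'$, then
$$M\models\ \varphi(t_1[F],\dots,t_l[F])\leftrightarrow\varphi(t_1[F'],\dots,t_l[F']).$$
The atomic case uses only that $|F|=|F'|$. For the quantifier case, write a witness as $t[G]$ with $G\supseteq F$, and choose $G'$ as above. The terms $t_h^*(u)=t_h(u_F)$ satisfy both $t^*_h[G]=t_h[F]$ and $t^*_h[G']=t_h[F']$, and so $t[G']$ is a witness on the other side.

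Now write the parameters in the definition of $f$ over a common nonempty set $F$, with maximum $\mu$. Let $\alpha=\mu+\omega^d$ and $\beta=\mu+\omega^d\cdot2$, so that $F\cup\{\alpha\}\sim_dF\cup\{\beta\}$. Every $x\in N$ is represented by a constant term. Thus $f(x)=c_\alpha$ would imply $f(x)=c_\beta$, and so $c_\alpha\notin f[N]$.
\end{proof}

Since the definition of $\Phi$ has depth at most $d$, the last two lemmas show that $\nu_m$ defines $N$ in $M$. At a greater depth, the generators can be told apart after all.

\begin{lemma}\label{Lemma.Decoding}
The map $\iota$ is definable in $M$ from $s$.
\end{lemma}

\begin{proof}
Since $M$ defines $N$, it defines everything that $N$ does. It also defines the map from names of elements of $K$ to the elements themselves, namely, a name for $\Phi^H(x,s)$ goes to $\Phi^M(x,s)$. So $M$ defines
$$C=\{\,v\in M\mid v\in X_i\text{ for every }i\in N\,\}.$$
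Every $c_\alpha$ is in $C$. Conversely, suppose that $t[F]\in C$, and choose $i$ such that $X_i$ satisfies (b) for $t$. Almost everywhere we have $t(u)\in X_i$ and hence $t(u)\in u$, and so $t[F]\in c_F$. Thus $C=\{c_\alpha\mid\alpha\in\Lambda\}$.

Let $C_0=C$, and for $h\leq d$ let $C_{h+1}$ consist of the elements of $C_h$ with no immediate predecessor in $C_h$. Then $c_\alpha\in C_h$ exactly when $\alpha$ is a multiple of $\omega^h$. Given $c_\alpha$, let $c'$ be the greatest element of $C_{h+1}$ with $c'\leq c_\alpha$. The set $C_h\cap(c',c_\alpha]$ is coded in $M$, since it has the form $c_F$, and its size is the coefficient of $\omega^h$ in $\alpha$. So $M$ defines all $d+1$ coefficients of $\alpha$ from $c_\alpha$. It therefore defines the maps $\alpha\mapsto c_\alpha$ and $F\mapsto c_F$, and finally the map taking the expression $t[F]$ to $t(c_F)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Coding}]
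Statements (3), (4) and (5) have just been proved. Lemma~\ref{Lemma.Onto} exhibits a failure of strong $\Sigma_{m+1}$ collection, so $M\models\neg\IS{m+1}$. The $\Pi_{b-3}$ truths of $N$ hold in $H$ by construction, and hence in $K$ and $M$. With lemma~\ref{Lemma.Los}, this gives (1).

For (2), if $l\leq m$ then $R\cap N$ is $\Delta_b$ by lemma~\ref{Lemma.Los}. If $l=m+h$ with $h>0$, then $R$ is defined by $h$ quantifier blocks followed by a $\Sigma_m$ or $\Pi_m$ formula. That formula, the domain of $E$ and the map $\eta$ are all $\Delta_b$ in $N$. So $R\cap N$ is $\Sigma_{b+h-1}$, and $b+h-1\leq l-1$.
\end{proof}

We can express the outcome in a single sentence. Let $\Theta$ assert that $\nu_m$ defines a cut $N$ satisfying $\IS b+\Con_b(\IS m+\sigma)$ and that, for some value of the parameter, the formula for $\iota$ defines an isomorphism from $E(N)$ onto the universe taking each $\eta(x)$ to $x$. Every model $E(N)$ of the theorem satisfies $\Theta$, and every model of $\Theta$ has properties (1)--(5).

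We shall also use the uniformity of the argument. It is carried out in the theory $\IS b+\Con_b(\IS m+\sigma)$, and the only inductions external to that theory are those on standard formulas and on the $d+1$ stages of lemma~\ref{Lemma.Decoding}. So $E$ and $\Theta$, together with proofs in that theory that $E$ interprets $\IS m+\sigma+\Theta$ and that $\eta$ is an embedding preserving any given $\Pi_{b-3}$ formula, are obtained from the data by primitive recursion, verifiably in $\IS1$.

\section{Solidity does not require the strength of $\PA$}\label{Section.PA}

Fix $n\geq3$. We shall define theories $S_j$ for $j\in\omega$, each describing an infinite descending iteration of theorem~\ref{Theorem.Coding}. The theory $S_0$ suffices for the equiconsistency, and the others are needed for reflection.

Let $m_{j,0}=n+j$, and let $m_{j,k}=j+3$ for $k>0$. Define $\Pi_{j+1}$ sentences by
$$\sigma_{j,0}=(0=0),\qquad\qquad\sigma_{j,k+1}=\Con_{j+3}(\IS{m_{j,k}}+\sigma_{j,k}).$$
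We shall shortly choose numbers $d_k$, the same for all $j$. Let $E_{j,k}$ and $\Theta_{j,k}$ be the interpretation and sentence of section~\ref{Section.Coding} for $b=j+3$, $m=m_{j,k}$, $d=d_k$ and $\sigma=\sigma_{j,k}$. Given $j$ and a model $M$, let $M_0=M$, and let $M_{k+1}$ be the subset defined in the structure $M_k$ by $\nu_{m_{j,k}}$. The axioms of $S_j$ are the sentences
$$\text{``}M_k\models\Theta_{j,k}\text{''}\qquad\text{for }k\in\omega.$$
Thus in a model of $S_j$, each $M_k$ is definably isomorphic to $E_{j,k}(M_{k+1})$, by a map we call $\iota_k$.

Let us choose $d_k$, supposing that $d_0,\dots,d_{k-1}$ are known. We can compute a number $q_k$ for which the following hold for all $j\leq k$ and all $M\models S_j$, however the sequence is continued.
\begin{enumerate}
\item[(i)] If $R\subseteq M^2$ is defined in $M$ with depth $r$, then $R\cap M_k^2$ is defined in $M_k$ with depth at most $r+q_k$.
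\item[(ii)] If $y\in M_k\setminus M_{k+1}$, then some partial function defined in $M$ with depth at most $q_k$ maps $[0,y]$ onto $M$.
\end{enumerate}
For (i), translate the definition successively through $E_{j,0},\dots,E_{j,k-1}$, evaluating it each time along the embedding $\eta$. For (ii), statement (3) of theorem~\ref{Theorem.Coding} gives a function $\Phi_{m_{j,k}}(\cdot,p)$ of $M_k$ that maps $[0,y]$ onto $M_k$, and we follow it by $\iota_{k-1},\dots,\iota_0$. None of these formulas involves $d_k$ or any later choice. Now let
$$d_k=2q_k+k.$$
This completes the definition of the theories $S_j$, whose axioms are given primitive recursively in $j$ and $k$.

\begin{lemma}\label{Lemma.Tower}
Suppose that $M\models S_j$.
\begin{enumerate}
\item $M\models\IS{n+j}+\neg\IS{n+j+1}$, and $M_k\models\IS{j+3}+\neg\IS{j+4}$ for $k>0$.
\item Every definable cut of $M$ contains $M_k$ for all sufficiently large $k$.
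\item If $k\geq j$, then no partial function $f$ defined in $M$ with depth at most $q_k+k$ has $M_k\subseteq f[M_{k+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate from theorem~\ref{Theorem.Coding}(1). If a cut $J$ is $\Sigma_l$-definable in $M$, then by repeated use of theorem~\ref{Theorem.Coding}(2), the cut $J\cap M_k$ is $\Sigma_{\max(j+3,\,l-k)}$-definable in $M_k$. For large $k$ it is $\Sigma_{j+3}$-definable, and so by induction in $M_k$ it is all of $M_k$. For the last statement, (i) shows that $f\cap M_k^2$ would be defined in $M_k$ with depth at most $d_k$, contrary to theorem~\ref{Theorem.Coding}(4).
\end{proof}

To obtain a subtheory of $\PA$, we use a disjunctive axiomatization, as in \cite{GKL}.

\begin{definition}
The theory $T_n$ consists of $\IS n$ and the sentences
$$(\IS{n+j}\wedge\neg\IS{n+j+1})\to\tau,\qquad\text{for }j\in\omega\text{ and }\tau\in S_j.$$
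\end{definition}

The models of $T_n$ are exactly the models of $\PA$ and the models of the various $S_j$. In particular, $\PA$ proves $T_n$.

\begin{theorem}\label{Theorem.PA-solid}
The theory $T_n$ is solid.
\end{theorem}

\begin{proof}
Consider a retraction with $M,N\models T_n$, and let $J$ and $c$ be as in lemma~\ref{Lemma.Common-cut}. That lemma treats the two models symmetrically.

Suppose first that one of them satisfies $\PA$. Then $J$ is the whole of that model, and so neither model can define a proper cut of $J$. By lemma~\ref{Lemma.Tower}(2), the other model satisfies no $S_j$. So it too satisfies $\PA$, and $J$ is the whole of both models, which gives the isomorphism.

Suppose now that $M\models S_j$ and $N\models S_{j'}$. Choose $k\geq j,j',c$ so large that $M_k$ and $N_k$ are both contained in $J$. We claim that
$$M_{k+1}=N_{k+1}.$$
If not, then by symmetry we may assume $M_{k+1}\subsetneq N_{k+1}$. The cuts $M_k$ and $N_{k+1}$ both properly extend $M_{k+1}$, so they have a common element $y\notin M_{k+1}$. By (ii), some partial function $f$, defined in $M$ with depth at most $q_k$, maps $[0,y]$ onto $M$. Then $f\cap J^2$ is defined in $N$ with depth at most $q_k+c\leq q_k+k$, and it maps the subset $[0,y]$ of $N_{k+1}$ onto the superset $J$ of $N_k$. This contradicts lemma~\ref{Lemma.Tower}(3) for $N$, and the claim is proved.

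By lemma~\ref{Lemma.Tower}(1), the amount of induction in this common structure determines the index, so $j=j'$. Each of $M$ and $N$ therefore defines an isomorphism of itself with
$$E_{j,0}(E_{j,1}(\cdots E_{j,k}(M_{k+1})\cdots)),$$
which is the same structure in the two cases because the interpretations have no parameters. Since $M$ defines the identification of the cuts and everything that $N$ defines, the resulting isomorphism of $M$ with $N$ is definable in $M$.
\end{proof}

The \emph{uniform reflection principle} for a theory is the scheme asserting, for each formula $\varphi$, that $\varphi(a)$ holds whenever the theory proves $\varphi(\bar a)$.

\begin{theorem}\label{Theorem.PA-weak}\
\begin{enumerate}
\item $\IS4$ proves $\Con(\IS n)\leftrightarrow\Con(T_n)$. Hence $\IS{n+1}$ proves $\Con(T_n)$.
\item $\PA$ proves the uniform reflection principle for $T_n$.
\end{enumerate}
\end{theorem}

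\begin{proof}
For $l>0$, start in a model of $\IS{j+3}+\sigma_{j,l}$ and apply $E_{j,l-1},\dots,E_{j,0}$ in that order. Each step supplies the hypothesis of theorem~\ref{Theorem.Coding} for the next. The final model satisfies the first $l$ axioms of $S_j$, together with every $\Pi_j$ sentence of the initial model. By the uniformity noted at the end of section~\ref{Section.Coding}, for fixed $j$ and a fixed $\Pi_j$ formula $\psi$, the theory $\IS1$ therefore proves
\begin{equation}\tag{$**$}
\bigl(\forall l>0\ \Con(\IS{j+3}+\sigma_{j,l}+\psi(\bar a))\bigr)\ \to\ \Con(S_j+\psi(\bar a)).
\end{equation}
It also proves that $S_j$ implies every axiom of $T_n$.

For (1), argue in $\IS4+\Con(\IS n)$. The sentence $\sigma_{0,1}$ is true by assumption. Since $\IS3$ is consistent with the true $\Pi_1$ sentences, the truth of $\sigma_{0,l}$ for $l>0$ implies that of $\sigma_{0,l+1}$. By $\Pi_1$ induction all these sentences are true, and so every theory $\IS3+\sigma_{0,l}$ is consistent. By $(**)$ with trivial $\psi$, the theory $S_0$ is consistent, and so is $T_n$. The converse holds because $T_n$ contains $\IS n$.

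For (2), given $\varphi$, choose $j$ such that $\neg\varphi$ is equivalent to a $\Pi_j$ formula $\psi$. Argue in $\PA$ and suppose $\psi(a)$. The theory $\IS{n+j}$, and hence also $\IS{j+3}$, is consistent with the true $\Pi_{j+1}$ sentences. By induction every $\sigma_{j,l}$ is true, and the hypothesis of $(**)$ follows. So $T_n+\psi(\bar a)$ is consistent, which means that $T_n$ does not prove $\varphi(\bar a)$.
\end{proof}

\begin{corollary}\label{Corollary.PA}\
\begin{enumerate}
\item Some model of $T_n$ interprets no model of $\IS{n+1}$, even with parameters.
\item No consistent extension of $T_n$ by sentences of bounded complexity contains $\PA$.
\end{enumerate}
\end{corollary}

\begin{proof}
For any choice of interpreting formulas, a single sentence says that with some parameters they define a model of $\IS{n+1}$. If every model of $T_n$ satisfied one of these sentences, then by compactness $T_n$ would prove a finite disjunction of them. In that case $\IS1$ would prove $\Con(T_n)\to\Con(\IS{n+1})$, and so $\IS{n+1}$ would prove its own consistency.

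Statement (2) follows by the argument of Kreisel and L\'evy \cite{KL}. By reflection, $\PA$ proves that $T_n$ is consistent with every true $\Pi_j$ sentence. If a set of $\Pi_j$ sentences implies $\PA$ over $T_n$, then a finite conjunction $\gamma$ of them already implies this assertion. So $T_n+\gamma$ proves its own consistency and is inconsistent.
\end{proof}

\section{Solidity does not require the strength of $\Zt$}\label{Section.Z2}

In second-order arithmetic we want to retain the full induction scheme, so definable cuts are not available. We use instead a hierarchy of reals that two models can compare without comprehension. It is a simplified form of the hierarchy of degrees of Boolos and Putnam \cite{BP}.

Let $\BI$ be the bar induction scheme, asserting transfinite induction for all formulas along every well-order. It is provable in $\Zt$ and implies full induction. We use the following facts from \cite{Simpson}. In $\CA1$, every countable coded structure has a satisfaction relation and every real $x$ has a hyperjump $\HJ^x$, the set of indices of well-founded $x$-computable trees. Every ill-founded $x$-computable tree has a branch computable from $\HJ^x$, and so a Turing ideal closed under the hyperjump is correct about well-foundedness.

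\begin{theorem}\label{Theorem.Z2}
For every $n\geq1$ there is a computably axiomatized solid theory between $\CA n+\BI$ and $\Zt$ whose consistency is provable in $\Zt$.
\end{theorem}

For a family $C$ of reals, let $\Str(C)$ be the structure consisting of the natural numbers with their arithmetic, the family $C$, and membership. When $C$ is countable and coded, let $\Th(C)$ be the theory of this structure. Call $C$ \emph{pointwise definable} if each of its members is definable in $\Str(C)$ without parameters. In that case $\Th(C)$ computes a code for $C$, as well as every real definable over $\Str(C)$. Write $C_x=\{y\in C\mid y<_Tx\}$.

\begin{definition}
A \emph{chain} is a countable coded family $C$, well-ordered by $<_T$, such that for every $x\in C$ the family $C_x$ is pointwise definable and $x=\HJ^{\Th(C_x)}$.
\end{definition}

Any pointwise definable chain $C$, including the empty one, can be extended by adding $\HJ^{\Th(C)}$.

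In a retraction of models of $\CA1+\BI$, lemma~\ref{Lemma.Pudlak} and full induction allow us to identify the numbers of $M$, $N$ and $\Mbar$. The reals of either of $M$ and $N$ are then uniformly definable classes of numbers in the other.

\begin{lemma}\label{Lemma.Comparison}
In such a retraction, $M$ and $N$ agree on well-foundedness and hyperjumps for their common reals. If $C$ is a chain of $M$ and $D$ is a chain of $N$, then one is an initial segment of the other.
\end{lemma}

\begin{proof}
If a common tree has a branch in one model, then this branch is a definable class in the other. There, by $\BI$, the Kleene-Brouwer order of the tree cannot be a well-order. This proves the first claim.

The $x\in C\cap D$ with $C_x=D_x$ form a common initial segment $P$, definable in both models. If $P$ is proper in both chains, then by $\BI$ there are least $x\in C\setminus P$ and $y\in D\setminus P$, and $C_x=P=D_y$. The satisfaction relations of the two models for $\Str(P)$ agree, by induction on formulas. So they compute the same $\Th(P)$ and the same hyperjump of it. Thus $x=y\in P$, a contradiction.
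\end{proof}

Applied to the identity retraction, the lemma shows that the chains of a single model cohere. Let $C^*$ be their union. Every nonempty definable subclass of $C^*$ has a $<_T$-least element. Let $\Gen$ assert that every real is computable from a member of $C^*$. For a finite set $\Gamma$ of formulas, let $\Refl_\Gamma$ assert that for some $x\in C^*$, the formulas of $\Gamma$ are absolute between $\Str(C^*_x)$ and $\Str(C^*)$. This is a first-order property of $\Str(C^*)$.

\begin{lemma}\label{Lemma.Reflection}
$\Zt$ proves $\Refl_\Gamma$ for every finite $\Gamma$.
\end{lemma}

\begin{proof}
Enlarge $\Gamma$ so that it is closed under subformulas and includes the assertion that some member of the family is computed from $X$ by program $e$. Choosing $<_T$-least witnesses gives definable Skolem functions for $\Str(C^*)$. Close the numbers under the Skolem functions for $\Gamma$, and let $C$ be the resulting family of reals. Its members are definably indexed by Skolem terms, so it is coded by comprehension. It is an initial segment of $C^*$, and $\Gamma$ is absolute for it. If $C\neq C^*$, we are done.

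Otherwise $C^*$ is itself a chain. It cannot be extended, and so it is not pointwise definable. Its definable members therefore give a proper elementary substructure. They form an initial segment, since a member computable from a definable member is definable.
\end{proof}

Let $I(C)$ be the family of reals computable from members of $C$. The $\omega$-model $I(C)$ is interpreted in $\Str(C)$ by pairs $(e,X)$ of a program and an oracle. Let $\pi(u,e,X)$ express in $\Str(C)$ that a fixed universal $\Pi^1_n$ formula holds in $I(C)$ of the number $u$ and the real given by $(e,X)$. From now on, let $\Gamma$ consist of $\pi$ and the formulas
$$\exists Y\,(Y=Y),\qquad\exists Y\,(X<_TY),\qquad\exists Y\,\bigl(\{u\mid\pi(u,e,X)\}\leq_TY\bigr).$$

\begin{lemma}\label{Lemma.Z2-model}
$\Zt$ proves that there is a coded $\omega$-model of $\CA n+\BI+\Gen+\neg\Refl_\Gamma$.
\end{lemma}

\begin{proof}
Let $x$ be the least witness to $\Refl_\Gamma$, and let $C=C^*_x$. This is nonempty and has no greatest element. If $y<_Ty'$ are in $C$, then $y\leq_T\Th(C_{y'})$ and so $\HJ^y\leq_Ty'$. Thus $I(C)$ is a Turing ideal closed under the hyperjump. Its well-orders are truly well-ordered, and so it satisfies $\BI$.

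For $X\in C$, the set $\{u\mid\Str(C)\models\pi(u,e,X)\}$ is computable from $x$, because $C$ is pointwise definable. By absoluteness it is computable from a member of $C$. So $I(C)\models\CA n$.

The model $I(C)$ is correct about which of its coded families are chains. It has a code for $C_y$ whenever $y\in C$, and it does not contain $x$. Its version of $C^*$ is therefore exactly $C$. So it satisfies $\Gen$, and by the minimality of $x$ it satisfies $\neg\Refl_\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Z2}]
Let $T$ consist of $\CA n+\BI$ and the sentences $(\Gen\wedge\neg\Refl_\Gamma)\vee\varphi$ for each axiom $\varphi$ of $\Zt$. This is a subtheory of $\Zt$, and $\Zt$ proves its consistency by lemma~\ref{Lemma.Z2-model}.

Consider a retraction with $M,N\models T$. Notice that if one of these models satisfies $\Zt$, then by comprehension it contains all the reals of the other. We claim that the two models have the same $C^*$. If not, then by lemma~\ref{Lemma.Comparison} we may name them $P$ and $Q$ in such a way that $(C^*)^P=(C^*_y)^Q$ for some $y\in(C^*)^Q$. If $P\models\Zt$, then the chains of $Q$ belong to $P$ and are chains there, so $y\in(C^*)^P$, which is absurd. If $P\models\Gen$, then $P$ is the coded model $I(C^*_y)$ of $Q$, contrary to lemma~\ref{Lemma.Tarski}. This proves the claim.

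It follows that $M$ and $N$ agree on $\Refl_\Gamma$. By lemma~\ref{Lemma.Reflection}, either both satisfy $\Zt$ or both satisfy $\Gen$. In each case they have the same reals, and the identification of their numbers extends to an $M$-definable isomorphism.
\end{proof}

\section{Solidity does not require the strength of $\ZF$}\label{Section.ZF}

Let $\ZR$ be Zermelo set theory with foundation and the assertion that every set belongs to some $V_\alpha$. In this theory every nonempty definable class has an element of least rank. Glazer's theorem, mentioned in the introduction, is that $\ZR+\AC$ is solid. To obtain a subtheory of $\ZF$, we must also compare a model of choice with a model in which choice fails. We therefore give a complete proof of a version of his theorem that assumes choice on only one side.

\begin{lemma}\label{Lemma.One-sided}
In a retraction of models of $\ZR$, if $N$ satisfies either replacement or the axiom of choice, then there is an $N$-definable isomorphism of $N$ with $\Mbar$.
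\end{lemma}

\begin{proof}
Work in $N$. By Scott's trick we may assume that equality in $\Mbar$ is true equality. Definable subclasses of $\Mbar$ pull back under $i$ to definable classes of $M$. Hence every nonempty one has an element of least $\Mbar$-rank, and by separation in $M$, every one of bounded $\Mbar$-rank is the extension of an element of $\Mbar$.

A \emph{matching} is a definable class isomorphism from some $\langle V_\alpha,\in\rangle$ onto some level of the cumulative hierarchy of $\Mbar$. By $\in$-induction and extensionality, any two matchings agree on their common domain. We claim that all matchings are defined by a single formula, with varying parameters. Under replacement this is clear, since they are sets.

Assume choice instead, and let $f$ be a matching with domain $V_\alpha$. Order the elements $a\in V_\alpha$ by the rank of $f(a)$ as a set of $N$, breaking ties by a fixed well-order of $V_\alpha$. The resulting well-order $\prec$ is a set, by separation. Its image under $f$ is a definable relation on a level of $\Mbar$, and so it is given by some $r\in\Mbar$. For each $a$, the restriction of $f$ to $\{a'\mid a'\preceq a\}$ is a set, because its values have bounded rank. Consequently, $f(a)=v$ if and only if some set is an order isomorphism from the initial segment of $\prec$ ending at $a$ onto the initial segment of $r$ ending at $v$. This defines $f$ uniformly from $\prec$ and $r$, as claimed.

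The union $g$ of all matchings is therefore definable. Its domain is either the universe or a level $V_\alpha$, and its range is either $\Mbar$ or a level of $\Mbar$. If both are levels, then $g$ is a matching, and pointwise images extend it to the next level, using separation in $M$ for one direction and in $N$ for the other. This contradicts the definition of $g$. If exactly one is a level, we contradict lemma~\ref{Lemma.Tarski}. So $g$ is an isomorphism of $N$ with $\Mbar$.
\end{proof}

\begin{theorem}\label{Theorem.ZF}
For every finite $F\subseteq\ZF$, the theory
$$\ZR+F+\{\,\AC\vee\varphi\mid\varphi\text{ is an axiom of }\ZF\,\}$$
is a solid subtheory of $\ZF$ whose consistency is provable in $\ZF$.
\end{theorem}

\begin{proof}
Every model of this theory satisfies replacement or choice. So in any retraction of its models, lemma~\ref{Lemma.One-sided} gives an isomorphism $g$, and $i^{-1}\circ g$ is definable in $M$. By the reflection theorem applied in $L$, the theory $\ZF$ proves that $(V_\lambda)^L\models F$ for some limit ordinal $\lambda>\omega$. This set also satisfies $\ZR+\AC$, and so it is a model of the theory.
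\end{proof}

\section{Final remarks}

The counterexamples of Freire and Hamkins and their successors show that solidity is easily lost when axioms are omitted. Our results show that it can be restored far below the consistency strength of the full theory. What the proofs require is that each model be determined by information that an interpretation cannot disguise. Full induction, comprehension and replacement each achieve this, but so do much weaker principles. In arithmetic the weaker principles can be chosen so that $\PA$ proves uniform reflection for them, just as it does for its finite fragments.

Two matters are left unsettled. First, our coding uses $\IS3$, and we do not know how far the base can be lowered.

\begin{question}
Is there a solid theory between $\IS1$ and $\PA$ that is equiconsistent with $\IS1$, provably in $\IS1$? What about elementary arithmetic?
\end{question}

Second, we have obtained the reflection principle only for $\PA$. The theory of theorem~\ref{Theorem.ZF} implies all of $\ZF$ once the single sentence $\neg\AC$ is added, and the theory of theorem~\ref{Theorem.Z2} implies $\Zt$ once $\neg\Gen$ is added. By corollary~\ref{Corollary.PA}, nothing of this kind happens with $T_n$.

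\begin{question}
Does $\ZF$ have a solid subtheory containing Zermelo set theory, no consistent finite extension of which implies $\ZF$? Does $\Zt$ have such a subtheory containing $\ACA$?
\end{question}

\end{document}
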